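\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{The largest odd cover number of a graph\\ and the exact value for nonsingular and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{odd cover number} $b_2(G)$ is the least number of complete bipartite graphs whose
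symmetric difference is $G$. Babai and Frankl asked for its value on complete graphs. For
arbitrary graphs on $n$ vertices, the maximum was known only to lie between about $n/2$ and
$(1-o(1))n$. We show that, for every $n\ge3$,
$$
  \max_{|V(G)|=n} b_2(G)=\lfloor n/2\rfloor+1 .
$$

Our second result is an exact formula. Let $r$ be the rank of the adjacency matrix over
$\F_2$, and let $\lambda_G$ be the mean of $(-1)^{e(G[X])}$ over all vertex sets $X$. Then
$$
  b_2(G)=
  \begin{cases}
    r/2,& \lambda_G>0,\\
    r/2+1,& \lambda_G\le0,
  \end{cases}
$$
for every sufficiently large graph with $r=n$, and also for almost all graphs. The number
$\lambda_G$ is a quadratic Gauss sum, and is an eigenvalue of the inversion walk on tournaments.
\end{abstract}

\section{Introduction}

A \emph{biclique} on a finite set $V$ is a complete bipartite graph whose sides are disjoint
subsets of $V$. An \emph{odd cover} of a graph $G$ is a family of bicliques on $V(G)$ that
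covers each edge an odd number of times and each non-edge an even number of times. We write
$b_2(G)$ for the least size of an odd cover.

Graham and Pollak~\cite{GP} proved that $n-1$ bicliques are needed to partition the edges of
$K_n$. Babai and Frankl~\cite{BF} posed the parity version, which is to find $b_2(K_n)$.
Radhakrishnan, Sen and Vishwanathan~\cite{RSV} solved it for infinitely many $n$, in their
work on depth-three circuits. Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and
Yin~\cite{B1} showed that $b_2(K_n)$ is always within one of $\lceil n/2\rceil$. Odd $n$ was
settled in~\cite{B2} and by Leader and Tan~\cite{LT}. Even $n$ is the subject of recent work
of Huang, Yang and Chen~\cite{HYC}, who use quadratic forms among other tools.

Much less is known for other graphs. Let $r$ be the rank over $\F_2$ of the adjacency matrix.
Buchanan et al.~\cite{B1} proved that $r/2\le b_2(G)\le r$. They showed that the lower bound
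is attained by bipartite graphs, and constructed graphs with $b_2(G)\ge(\log_32)\,r$. The
order of these last graphs is exponential in $r$. This left open how large $b_2(G)$ can be in
terms of the order $n$, and in particular whether it can exceed $n/2$ by a linear amount. The
general upper bounds that we know of, such as the rank and the vertex cover number, are
$(1-o(1))n$ for almost all graphs. So the problem was open up to a factor of two even for the
random graph.

Our approach comes from Ai's analysis~\cite{Ai} of the inversion walk on tournaments. There a
graph $G$ on $V$, with $|V|=n$, is replaced by a quadratic form over $\F_2$ and its Gauss sum,
$$
  q_G(u):=\sum_{ab\in E(G)}u_au_b,
  \qquad
  \lambda_G:=2^{-n}\sum_{u\in\F_2^V}(-1)^{q_G(u)} .
$$
The numbers $\lambda_G$ are the eigenvalues of the walk. Ai counts the non-zero ones by using
the fact that $q_G$ vanishes at every standard basis vector. For odd covers, the same fact
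gives one disjointness condition at each vertex free of charge. Mixing depends on the absolute
value of $\lambda_G$, whereas odd covers turn out to depend on its sign. Put
$$
  \mu(G):=
  \begin{cases}
    r/2,& \lambda_G>0,\\
    r/2+1,& \lambda_G\le0.
  \end{cases}
$$

\begin{theorem}\label{mainthm}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item Every graph $G$ of order $n$ and rank $r$ satisfies
$$
  \mu(G)\ \le\ b_2(G)\ \le\ \frac r2+1+\left\lfloor\frac{n-r+1}{3}\right\rfloor .
$$
\item For every $n\ge3$, the maximum of $b_2(G)$ over all graphs of order $n$ is
$\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound is classical in substance. By Dickson's classification of quadratic forms,
$\mu(G)$ is the least number of products of two linear forms with sum $q_G$;
see~\cite{MS,Taylor}. Quadratic forms are also the setting of~\cite{RSV}. An odd cover
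requires in addition that the two factors of each product use disjoint sets of variables. The
new part of Theorem~\ref{mainthm} is the upper bound, which says that this requirement costs
very little when the rank is close to $n$.
\end{remark}

Call $G$ \emph{nonsingular} if $r=n$. For such a graph Theorem~\ref{mainthm} leaves two
possible values, $n/2$ and $n/2+1$. Our second result decides between them for large $n$.

\begin{theorem}\label{exactthm}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item There is an $n_0$ such that $b_2(G)=\mu(G)$ for every nonsingular graph $G$ of order at
least $n_0$.
\item If $G$ is a uniformly random graph on $n$ labelled vertices, then $b_2(G)=\mu(G)$ with
probability tending to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Even cliques are nonsingular, and
$2^n\lambda_{K_n}=\operatorname{Re}(1+i)^n+\operatorname{Im}(1+i)^n$. Hence, for large even
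$n$, we have $b_2(K_n)=n/2$ exactly when $n\equiv0$ or $2\pmod 8$. We claim no priority for
this special case; see~\cite{B1,B2,HYC}. Since $\lambda_G$ is multiplicative over components,
Theorem~\ref{exactthm} also covers every large disjoint union of even cliques. The formula
$b_2=\mu$ cannot hold for all graphs, by the examples of~\cite{B1} mentioned above.
\end{remark}

Section~\ref{s:setup} translates the problem into the language of quadratic forms and proves
the lower bound. Section~\ref{s:tame} turns suitable subspaces into odd covers.
Theorem~\ref{mainthm} is proved in Section~\ref{s:main} and Theorem~\ref{exactthm} in
Section~\ref{s:exact}. Section~\ref{s:open} lists some remaining questions.

\section{Preliminaries and quadratic encoding}
\label{s:setup}

All linear algebra is over $\F_2$. We identify a vector in $\F_2^V$ with its support, write
$e_v$ for the standard basis vectors, and regard $\F_2^S$ as a subspace of $\F_2^V$ when
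$S\subseteq V$. For a subspace $\Y$, let $\supp\Y$ be the union of its members, and let
$\Ann\Y$ be its annihilator under the dot product. The principal submatrix of a matrix $M$ on
a set $S$ is $M[S]$. The empty matrix counts as nonsingular.

The \emph{polar form} of a quadratic form $Q$ on a space $W$ is the alternating form
$Q(u+u')+Q(u)+Q(u')$. The word \emph{orthogonal} and the symbol $\perp$ always refer to the
polar form, and $Q$ is \emph{nondegenerate} if its polar form is. A vector $u$ is
\emph{singular} if $Q(u)=0$. A subspace is \emph{totally singular} if all its vectors are
singular, or equivalently if it is spanned by pairwise orthogonal singular vectors. The
\emph{Gauss sum} of $Q$ is $\sum_{u\in W}(-1)^{Q(u)}$. We use two standard facts about a
nondegenerate form $Q$; see~\cite[Chapter~11]{Taylor}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item If $W\ne0$, then $Q$ takes the value $1$. If $\dim W\ge4$, there is a non-zero singular
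vector. If $\dim W=2$, there is one exactly when the Gauss sum is positive.
\item If $K$ is totally singular, then $Q$ induces a nondegenerate form on $K^\perp/K$, a
space of dimension $\dim W-2\dim K$. The two Gauss sums have the same sign, because each coset
of $K$ outside $K^\perp$ contributes zero.
\end{enumerate}

From now on $G$ is a graph on $V$ with $|V|=n$, adjacency matrix $A$ and rank $r$, and
$q=q_G$. The polar form of $q$ is $u^\top Au'$. Note that
\begin{equation}\label{basis}
  q(e_v)=0\qquad\text{for every }v\in V.
\end{equation}

\begin{proposition}\label{encoding}
The number $b_2(G)$ is the least $t$ for which there are $x_j,y_j\in\F_2^V$ with
$x_j\cap y_j=\emptyset$ for $1\le j\le t$ and
\begin{equation}\label{products}
  q(u)=\sum_{j=1}^t(x_j\cdot u)(y_j\cdot u)\qquad\text{for all }u\in\F_2^V .
\end{equation}
Moreover, $b_2(G)\ge\mu(G)$.
\end{proposition}

\begin{proof}
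The biclique with sides $x$ and $y$ has quadratic form $(x\cdot u)(y\cdot u)$. The map
$G\mapsto q_G$ is injective and takes symmetric differences to sums. This proves the first
claim.

Polarising~\eqref{products} gives $A=\sum_j(x_jy_j^\top+y_jx_j^\top)$, so $r\le2t$. If $r=2t$,
then the $2t$ vectors $x_j,y_j$ are linearly independent. The $2t$ linear forms
in~\eqref{products} are then independent uniform bits when $u$ is uniform, and so
$\lambda_G=2^{-t}>0$.
\end{proof}

\begin{lemma}\label{pivot}
Let $M$ be an alternating matrix, and suppose that $M[S]$ is nonsingular and $|S|<\rank M$.
Then there are distinct indices $a,b\notin S$ such that $M[S\cup\{a,b\}]$ is nonsingular.
\end{lemma}

\begin{proof}
The Schur complement of $M[S]$ in $M$ is alternating and has rank $\rank M-|S|>0$. Take $a,b$
so that its $(a,b)$ entry is $1$.
\end{proof}

By Lemma~\ref{pivot} there is a set $C\subseteq V$ with $|C|=r$ and $A[C]$ nonsingular. We
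call such a set a \emph{core}, and put $Z:=V\setminus C$. For $z\in Z$, let
$$
  c_z:=A[C]^{-1}(Ae_z)|_C\in\F_2^C,\qquad \rho_z:=e_z+c_z .
$$
The rows indexed by $C$ span the row space of $A$, so the vectors $\rho_z$ form a basis of
$\ker A$.

The next two lemmas enlarge totally singular subspaces. Both use a spare nondegenerate plane
to correct the value of the form.

\begin{lemma}\label{pair}
Let $Q$ be a quadratic form on $\F_2^I$ whose restriction to $\F_2^T$ is nondegenerate, where
$T\subseteq I$. Let $\Y\le\F_2^T$ be totally singular with $2\dim\Y\le|T|-2$. For any distinct
$a,b\in I\setminus T$ there is a vector $y\in e_a+e_b+\F_2^T$ such that $\Y+\langle y\rangle$
is totally singular.
\end{lemma}

\begin{proof}
By nondegeneracy, some $p\in e_a+e_b+\F_2^T$ is orthogonal to all of $\F_2^T$. By (F1) and
(F2), some $\varepsilon\in\F_2^T$ is orthogonal to $\Y$ and has $Q(\varepsilon)=1$. The vector
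$y=p+Q(p)\varepsilon$ is singular and orthogonal to $\Y$.
\end{proof}

\begin{lemma}\label{complete}
Let $C$ be a core, and let $K_0\le\F_2^C$ be totally singular for $q$, of dimension $r/2-1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item There are vectors $\sigma_z\in e_z+\F_2^C$, for $z\in Z$, such that
$K_0+\langle\sigma_z:z\in Z\rangle$ is totally singular. This subspace has codimension $r/2+1$
in $\F_2^V$.
\item If $\lambda_G>0$, then $K_0$ lies in a totally singular subspace of codimension $r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=K_0^\perp\cap\F_2^C$. By (F2), $N/K_0$ is a nondegenerate plane. Choose
$\varepsilon\in N$ with $q(\varepsilon)=1$, and put $\sigma_z=\rho_z+q(\rho_z)\varepsilon$.
Since $\rho_z\in\ker A$, these vectors are singular, pairwise orthogonal and orthogonal to
$K_0$. Together with $K_0$ they span a space of dimension $r/2-1+n-r$. This proves~(a).

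For~(b), note that $\F_2^V$ is the orthogonal direct sum of $\F_2^C$ and $\ker A$, and that $q$
is linear on $\ker A$. The Gauss sum factors accordingly. So $\lambda_G>0$ implies that $q$
vanishes on $\ker A$ and has positive Gauss sum on $\F_2^C$. By (F1) and (F2) there is a
singular $\eta\in N\setminus K_0$. Take $K_0+\langle\eta\rangle+\ker A$.
\end{proof}

\section{From singular subspaces to odd covers}
\label{s:tame}

If $q$ vanishes on the common kernel of $t$ linear forms, then it can be written as
in~\eqref{products} with these forms as the $y_j$. We now give a condition under which the
$x_j$ can be chosen disjoint from the $y_j$.

\begin{definition}\label{def:tame}
Let $\Y\le\F_2^V$. A set $F\subseteq V$ is \emph{free} for $\Y$ if the restriction map
$\Y\to\F_2^F$ is onto. The space $\Y$ is \emph{tame} if it has the following two properties.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
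\item It has a basis $y_1,\dots,y_t$ such that, for each $j$, the set
$O_j:=y_j\cap\bigcup_{i<j}y_i$ is free for $\langle y_1,\dots,y_{j-1}\rangle$.
\item Every coset of $\Y$ in $\F_2^V$ contains a vector $w$ such that $w\cap\supp\Y$ is free
for $\Y$.
\end{enumerate}
\end{definition}

Property (T1) produces the cover, while (T2) lets us build tame spaces one vector at a time.
The zero space is tame.

\begin{proposition}\label{cover}
If $\Y$ is tame and $q$ vanishes on $\Ann\Y$, then $b_2(G)\le\dim\Y$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_t$ be as in (T1). Choose coordinates on $\F_2^V$ whose first $t$ members are
the forms $y_j\cdot u$. Since $q$ vanishes when these $t$ coordinates do, every monomial of $q$
contains one of them. Hence~\eqref{products} holds for some vectors $x_1,\dots,x_t$.

We modify these vectors in stages $j=t,t-1,\dots,1$. At stage $j$, use the freeness of $O_j$ to
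choose scalars $\alpha_i$, for $i<j$, such that $\sum_{i<j}\alpha_iy_i$ agrees with $x_j$ on
$O_j$. Make the replacements
$$
  x_j\longmapsto x_j+\sum_{i<j}\alpha_iy_i,
  \qquad
  x_i\longmapsto x_i+\alpha_iy_j\quad(i<j).
$$
Each term $\alpha_i(y_i\cdot u)(y_j\cdot u)$ is added twice, so~\eqref{products} still holds.
Now $x_j$ vanishes on $O_j$, and subsequent stages leave $x_j$ unchanged. At the end,
therefore, $x_j\cap O_j=\emptyset$ for every $j$.

Let $v\in\supp\Y$, and let $j$ be the least index with $v\in y_j$. If $i>j$ and $v\in y_i$,
then $v\in O_i$, and so $v\notin x_i$. Evaluating~\eqref{products} at $e_v$ and
using~\eqref{basis}, we obtain
$$
  0=q(e_v)=\sum_i x_i(v)y_i(v)=x_j(v).
$$
Thus $v$ lies in none of the sets $x_i\cap y_i$. These sets are all empty, and
Proposition~\ref{encoding} applies.
\end{proof}

The \emph{new coordinates} of a vector $y$, relative to $\Y$, are the elements of
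$y\setminus\supp\Y$.

\begin{lemma}\label{three}
If $\Y$ is tame and $y$ has at most three new coordinates, then $\Y+\langle y\rangle$ is tame.
\end{lemma}

\begin{proof}
We may assume that $y\notin\Y$. Let $D$ be the set of new coordinates. By (T2) we may add an
element of $\Y$ to $y$ so that $y\cap\supp\Y$ is free for $\Y$. This does not change $D$.
Appending $y$ to the basis of $\Y$ gives (T1).

For (T2), let $w\in\F_2^V$. Since $y$ equals $1$ on $D$ and $|D|\le3$, one of $w$ and $w+y$
meets $D$ in at most one point. Add an element of $\Y$ to that vector so that its intersection
$F$ with $\supp\Y$ is free for $\Y$. The result meets $\supp(\Y+\langle y\rangle)$ in $F$, or
in $F\cup\{d\}$ for some $d\in D$. In the second case, $\Y$ realises every pattern on $F$ while
vanishing at $d$, and $y(d)=1$. So in both cases the intersection is free for
$\Y+\langle y\rangle$.
\end{proof}

\section{Proof of the extremal bound}
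\label{s:main}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The lower bound in~(i) is in Proposition~\ref{encoding}. For the upper bound we may assume
that $m:=r/2\ge1$.

\medskip\noindent\textbf{A totally singular subspace.}
By Lemma~\ref{pivot} there are disjoint pairs $P_1,\dots,P_m\subseteq V$ such that $A[S_i]$ is
nonsingular for every $i$, where $S_i=P_1\cup\dots\cup P_i$. The set $C=S_m$ is a core. Start
with the zero subspace of $\F_2^{S_1}$ and apply Lemma~\ref{pair} for $i=2,\dots,m$. Before
step $i$ the subspace has dimension $i-2=(|S_{i-1}|-2)/2$, as the lemma requires. We obtain
vectors
$$
  k_i\in P_i+\F_2^{S_{i-1}}\qquad(2\le i\le m)
$$
that span a totally singular subspace $K_0$ of dimension $m-1$. Let
$K=K_0+\langle\sigma_z:z\in Z\rangle$ be given by Lemma~\ref{complete}(a). Then
$\dim\Ann K=m+1$.

\medskip\noindent\textbf{A basis of the annihilator.}
For $2\le i\le m$, define $y_i$ to be $0$ on $S_{i-1}$ and $1$ on $P_i$. Then
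$y_i\cdot k_l=0$ for $l\le i$, because $|P_i|=2$. For $l=i+1,\dots,m$ in turn, choose the
values of $y_i$ on $P_l$ so that $y_i\cdot k_l=0$. Finally, choose $y_i(z)$ for each $z\in Z$
so that $y_i\cdot\sigma_z=0$. In the same way, extend the two standard basis vectors of
$\F_2^{P_1}$ to vectors $y_1,y_0\in\Ann K$. The vectors $y_0,\dots,y_m$ are linearly
independent by their triangular shape, so they form a basis of $\Ann K$.

\medskip\noindent\textbf{A tame space.}
Put $s=\lfloor(|Z|+1)/3\rfloor$. Choose disjoint sets $Z_1,\dots,Z_s\subseteq Z$, each of size
at most three, that together contain all but at most one vertex of $Z$. Consider the sequence
$$
  Z_1,\dots,Z_s,\ y_m,\ y_{m-1},\dots,y_1,\ y_0 .
$$
Each term has at most three new coordinates relative to the span of its predecessors. Indeed,
for $i\ge2$ the vector $y_i$ vanishes on $S_{i-1}$, and the pairs $P_l$ with $l>i$ are already
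covered. So its new coordinates are the two in $P_i$ and possibly the one remaining vertex of
$Z$. The new coordinates of $y_1$ and $y_0$ likewise lie in $P_1$, apart from that vertex.

By Lemma~\ref{three}, the span $\Y$ of the sequence is tame. Since $\Ann\Y\subseteq K$,
Proposition~\ref{cover} gives $b_2(G)\le m+1+s$. This proves~(i).

\medskip\noindent\textbf{The maximum.}
We have $\lfloor(\nu+1)/3\rfloor\le\lfloor\nu/2\rfloor$ for every integer $\nu\ge0$. Taking
$\nu=n-r$ in~(i), and recalling that $r$ is even, gives $b_2(G)\le\lfloor n/2\rfloor+1$.

For sharpness, note that $\lambda_{K_2}=1/2$, $\lambda_{K_3}=0$ and $\lambda_{K_4}=-1/4$. For
odd $n\ge3$, let $G$ be the disjoint union of $K_3$ and a matching, so that $r=n-1$ and
$\lambda_G=0$. For even $n\ge4$, let $G$ be the disjoint union of $K_4$ and a matching, so that
$r=n$ and $\lambda_G<0$. In both cases $\mu(G)=\lfloor n/2\rfloor+1$.
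\end{proof}

\section{The exact value}
\label{s:exact}

The preceding proof uses $r/2+1$ bicliques for the core, whatever the sign of $\lambda_G$. To
remove the loss we work with the inverse matrix. We find a small configuration that supplies
the spare plane at no cost, and grow it by Lemma~\ref{pair}.

\subsection{The dual form and seeds}

Fix a core $C$ and let $M=A[C]^{-1}$. This matrix is alternating, so it is the adjacency matrix
of a graph $G^*$ on $C$. Define a quadratic form on $\F_2^C$ by $q^*(y):=q(My)$. Its polar form
is $y^\top My'$. Give each $v\in C$ the \emph{colour} $\gamma(v):=q^*(e_v)$. Then
\begin{equation}\label{dual}
  q^*(y)=e(G^*[y])+\sum_{v\in y}\gamma(v)\pmod2 .
\end{equation}
For $y\in\F_2^C$ put $\widehat y:=A(My)\in\F_2^V$. This vector agrees with $y$ on $C$, and
$\widehat y(z)=c_z\cdot y$ for $z\in Z$. For a subspace $\Y\le\F_2^C$, write
$\widehat\Y=\{\widehat y:y\in\Y\}$.

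\begin{definition}
A \emph{seed} is a pair $(T,\Y)$, with $T\subseteq C$ and $\Y\le\F_2^T$, such that
\begin{itemize}
\item $M[T]$ is nonsingular;
\item $\Y$ is totally singular for $q^*$, and $2\dim\Y\le|T|-2$;
\item $\widehat\Y$ is tame, and its support contains $T$.
\end{itemize}
The seed is \emph{full} if $\supp\widehat\Y$ also contains $Z$.
\end{definition}

\begin{proposition}\label{seed}
If there is a full seed, then $b_2(G)=\mu(G)$.
\end{proposition}

\begin{proof}
Let $(T,\Y)$ be a full seed. If $T\ne C$, choose $a,b$ by Lemma~\ref{pivot}, and then choose
$y$ by Lemma~\ref{pair} with $Q=q^*$. The new coordinates of $\widehat y$ are exactly $a$ and
$b$. By Lemma~\ref{three}, $(T\cup\{a,b\},\Y+\langle y\rangle)$ is again a full seed. We may
therefore assume that $T=C$.

Now $\supp\widehat\Y=V$, so by Lemma~\ref{three} every subspace containing $\widehat\Y$ is
tame. Using (F1) and (F2), enlarge $\Y$ to a totally singular subspace of dimension $r/2-1$.
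Then $K_0=M\Y$ is totally singular for $q$. By Lemma~\ref{complete}, it lies in a totally
singular subspace $K\le\F_2^V$ of codimension $\mu(G)$.

For $y\in\Y$ and $u\in K$ we have $\widehat y\cdot u=(My)^\top Au=0$, because $My$ and $u$ both
lie in $K$. So $\Ann K$ contains $\widehat\Y$ and is tame. Proposition~\ref{cover} gives
$b_2(G)\le\mu(G)$, and Proposition~\ref{encoding} gives the reverse inequality.
\end{proof}

\subsection{Configurations that carry a seed}

One of our configurations is built from the extended binary Golay code $\mathcal G$. We recall
its properties from~\cite[Chapters~3, 10 and~11]{CS}. It is a self-dual code of length $24$,
with minimum weight $8$ and covering radius $4$, and all its weights are divisible by $4$. Its
words of weight $8$ are called \emph{octads}. A set of $1,2,3,4$ or $5$ coordinates lies in
exactly $253,77,21,5$ or $1$ octads, respectively.

Fix a set $\Omega$ of three coordinates, and let $P$ be the set of the other $21$. The octads
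containing $\Omega$ meet $P$ in the \emph{lines} of the projective plane of order $4$. These
lines span a binary code of dimension $10$; see~\cite[Chapter~6]{AK}. Let $\Y_0\le\F_2^P$
consist of the restrictions to $P$ of the words of $\mathcal G$ that are constant on $\Omega$.
It has dimension $10$ and contains the lines, so it is spanned by them. All its weights are
congruent to $0$ or $1$ modulo $4$.

\begin{lemma}\label{golay}
The space $\Y_0$ is tame.
\end{lemma}

\begin{proof}
Take a basis $y_1,\dots,y_{10}$ consisting of lines. Each $v\in O_j$ lies on an earlier line,
and that line meets $y_j$ only in $v$. Its restriction to $O_j$ is therefore $e_v$. This
proves~(T1).

A set $F\subseteq P$ is free exactly when it contains no non-zero word of the annihilator of
$\Y_0$ in $\F_2^P$. This annihilator consists of the restrictions of the words of $\mathcal G$
that meet $\Omega$ evenly, since those restrictions annihilate $\Y_0$ and form a space of
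dimension $11$. Its non-zero words have even weight at least $6$, and those of weight $6$ come
from octads. Hence the following sets are free:
\begin{itemize}
\item every subset of $P$ with at most five points;
\item the seven-point set $O\cap P$, for an octad $O$ with $|O\cap\Omega|=1$, because distinct
octads share at most four points.
\end{itemize}

To prove (T2), take $w\in\F_2^P$ and extend it by zero on $\Omega$. If $s\in w+\mathcal G$ is
constant on $\Omega$, then $s\cap P\in w+\Y_0$. So it suffices to find such an $s$ with
$s\cap P$ free. Start with $s\in w+\mathcal G$ of weight at most $4$. If $s$ is constant on
$\Omega$, we are done. Otherwise $s$ meets $\Omega$ in one or two points, and $|s\cap P|\le3$.

Suppose that $s\cap P=\emptyset$. There is a point $\omega\in\Omega$ such that $s+e_\omega$ is
constant on $\Omega$. Exactly $253-2\cdot77+21=120$ octads $O$ have $O\cap\Omega=\{\omega\}$.
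For any of them, $s+O$ is constant on $\Omega$ and meets $P$ in the free set $O\cap P$.

Suppose instead that $s\cap P\ne\emptyset$. There is a pair $D\subseteq\Omega$ such that $s+D$
is constant on $\Omega$. The pair $D$ and any two points of $P$ lie in five octads, only one of
which contains $\Omega$. So some octad $O$ with $O\cap\Omega=D$ contains at least
$\min\{2,|s\cap P|\}$ points of $s\cap P$. Then $s+O$ is constant on $\Omega$ and has at most
five points in $P$.
\end{proof}

\begin{lemma}\label{configs}
Suppose that every $c_z$ vanishes on a set $T\subseteq C$, and that $G^*[T]$ is one of the
following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item A clique on $12$ vertices of colour $1$.
\item A clique on $30$ vertices of colour $0$.
\item A bipartite graph with monochromatic sides $\{a_1,\dots,a_8\}$ and $\{b_1,\dots,b_8\}$,
in which $a_i$ is adjacent to $b_j$ exactly when $i=j$, or exactly when $i\ne j$, or exactly
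when $i\le j$.
\end{enumerate}
Then there is a seed $(T,\Y)$.
\end{lemma}

\begin{proof}
In every case $M[T]$ is nonsingular, and $\widehat y=y$ for $y\in\F_2^T$. We list generators of
$\Y$ in an order in which each has two or three new coordinates and the union is $T$. They are
then linearly independent, and tameness follows from Lemma~\ref{three}. On a clique, the polar
form of $q^*$ is $|y||y'|+|y\cap y'|$ modulo~$2$.

\medskip\noindent\textbf{Case (a).}
By~\eqref{dual}, $y$ is singular when $|y|\equiv0$ or $3\pmod4$. Number the vertices
$1,\dots,12$ and take
$$
  \{1,2,3\},\quad\{1,4,5\},\quad\{1,6,7\},\quad\{1,8,9\},\quad\{2,4,6,8,10,11,12\}.
$$
These sets are singular. They have odd size and any two meet in one point, so they are pairwise
orthogonal. Finally, $2\cdot5=12-2$.

\medskip\noindent\textbf{Case (b).}
Now $y$ is singular when $|y|\equiv0$ or $1\pmod4$. Identify $T$ with the disjoint union of $P$
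and $\{1,\dots,9\}$. We start from $\Y_0$, which is totally singular, has support $P$, and is
tame by Lemma~\ref{golay}. Take two octads that meet $\Omega$ in different pairs, and let $H$
and $H'$ be their intersections with $P$. Both sets have size $6$ and meet every member of
$\Y_0$ evenly. The two octads meet evenly and share one point of $\Omega$, so $|H\cap H'|$ is
odd. Adjoin to $\Y_0$ the sets
$$
  H\cup\{1,2\},\quad\{1,2,3,4\},\quad\{1,2,5,6\},\quad H'\cup\{1,3,5,7,8,9\}.
$$
Their sizes are divisible by $4$, and they meet one another and every member of $\Y_0$ evenly.
So the resulting space is totally singular. Finally, $2\cdot14=30-2$.

\medskip\noindent\textbf{Case (c).}
By~\eqref{dual}, even subsets of one side are singular, and any two subsets of the same side
are orthogonal. We take three even subsets of each side, given by their indices.
$$
\begin{array}{c|c|c}
  \text{adjacency}&\text{side }a&\text{side }b\\ \hline
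  i=j\ \text{ or }\ i\ne j&\{1,2\},\ \{1,3,4,5\},\ \{1,6,7,8\}&\{3,4\},\ \{1,2,3,6\},\ \{3,5,7,8\}\\
  i\le j&\{1,3\},\ \{1,2,6,7\},\ \{3,4,5,8\}&\{5,7\},\ \{1,2,5,6\},\ \{3,4,5,8\}
\end{array}
$$
In the first row, the polar form between even sets on opposite sides is the parity of the
intersection of their index sets. All nine intersections are even. In the second row, the
vertices $b_j$ with an odd number of neighbours in the three sets on side $a$ have index sets
$\{1,2\}$, $\{1,6\}$ and $\{3,5,6,7\}$, respectively. Each of these meets each of the three
sets on side $b$ evenly. So $\Y$ is totally singular in both rows. Finally,
$2\cdot6\le16-2$.
\end{proof}

\subsection{Nonsingular graphs}

The following Ramsey argument is a standard one for matrices with distinct columns; compare
Ding, Oporowski, Oxley and Vertigan~\cite{DOOV}.

\begin{proof}[Proof of Theorem~\ref{exactthm}(i)]
Here $C=V$ and $Z=\emptyset$, so every seed is full. By Proposition~\ref{seed}, it is enough to
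find a configuration from Lemma~\ref{configs} in $G^*$.

The columns of $M$ are distinct. Put $D_0=V$. While $|D_{i-1}|\ge2$, choose a vertex $a_i$
whose row is not constant on $D_{i-1}$. Let $D_i$ be a largest subset of $D_{i-1}$ on which
that row is constant, let $\varepsilon_i$ be its value there, and choose
$b_i\in D_{i-1}\setminus D_i$. The process runs for at least $\lfloor\log_2n\rfloor$ steps. The
$a_i$ are distinct, the $b_i$ are distinct, and
$$
  M_{a_ib_i}=1+\varepsilon_i,\qquad M_{a_ib_j}=\varepsilon_i\quad(i<j).
$$

If $n$ is large, Ramsey's theorem gives $30$ indices with the following properties. The values
$\varepsilon_i$, $\gamma(a_i)$, $\gamma(b_i)$ and the truth of $a_i=b_i$ do not depend on $i$.
For $i<j$, the entries $M_{a_jb_i}$, $M_{a_ia_j}$, $M_{b_ib_j}$ and the truth of each of
$a_i=b_j$ and $a_j=b_i$ do not depend on the pair. Keep only these indices and renumber them.
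Write $\varepsilon$ for the common value of $\varepsilon_i$, and $\delta$ for that of
$M_{a_jb_i}$.

If the $a_i$ or the $b_i$ form a clique, we have configuration~(a) or~(b). Otherwise both sets
are independent, and we claim that they are disjoint. If $a_i=b_j$ for all $i<j$, or for all
$i>j$, then the $b_j$ are not distinct. If $a_i=b_i$ for all $i$, then $\varepsilon=1$ because
$M$ has zero diagonal, and the $a_i$ form a clique. This proves the claim.

For $(\varepsilon,\delta)=(0,0),(1,1),(0,1),(1,0)$, the vertices $a_i$ and $b_j$ are adjacent
exactly when $i=j$, $i\ne j$, $i\ge j$, $i<j$, respectively. Reverse the order of the indices
in the third case, and shift the indices of the $b_j$ by one in the fourth. In every case we
obtain configuration~(c).
\end{proof}

\subsection{Random graphs}

\begin{lemma}\label{matching}
Let $C$ be a core with $Z=\{z_1,\dots,z_\nu\}$. Suppose that $G^*$ has an induced matching with
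edges $a_ib_i$, $1\le i\le29+\nu$. Suppose also that, for each $l$, the vector $c_{z_l}$ equals
$1$ at $a_{29+l}$ and $0$ at every other vertex of the matching. Then $b_2(G)=\mu(G)$.
\end{lemma}

\begin{proof}
Among the first $29$ edges, eight have the same colour pair $(\gamma(a_i),\gamma(b_i))$.
Lemma~\ref{configs}(c) gives a seed on their ends. For $l=1,\dots,\nu$ in turn, apply
Lemma~\ref{pair} to the current seed $(T,\Y)$ and the pair $\{a_{29+l},b_{29+l}\}$. The
resulting vector $y$ has $c_{z_l}\cdot y=1$ and $c_{z_{l'}}\cdot y=0$ for $l'>l$. So the new
coordinates of $\widehat y$ are $a_{29+l}$, $b_{29+l}$ and $z_l$. The enlarged set $T$ still
induces a matching, so $M[T]$ remains nonsingular. By Lemma~\ref{three} we again have a seed.
The last seed is full, and Proposition~\ref{seed} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exactthm}(ii)]
For $u\ne0$, the vector $Au$ is uniform on the hyperplane $\Ann\langle u\rangle$. Hence
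$\E\,2^{\,n-r}=\E\,|\ker A|<3$, and $\Pr(n-r>\nu_0)\le3\cdot2^{-\nu_0}$ for every $\nu_0$.

Fix $\nu\le\nu_0$ and a set $C\subseteq V$ of even size $n-\nu$, and condition on the event
that $C$ is a core. The graph is then determined by $M$ and the vectors $c_z$, through
$$
  A[C]=M^{-1},\qquad (Ae_z)|_C=M^{-1}c_z,\qquad A_{zz'}=c_z^\top M^{-1}c_{z'} .
$$
Every nonsingular alternating $M$ and every choice of the $c_z$ arises from exactly one graph.
So $M$ is a uniform nonsingular alternating matrix, and the $c_z$ are uniform and independent
of $M$ and of one another.

Suppose first that $M$ is uniform among all alternating matrices on $C$. Take
$\lfloor(n-\nu)/(58+2\nu)\rfloor$ disjoint subsets of $C$ of size $58+2\nu$. Each has the
pattern of Lemma~\ref{matching} with a positive probability depending only on $\nu$,
independently of the others. So the pattern is absent with probability $e^{-\Omega_\nu(n)}$. A
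uniform alternating matrix of even order is nonsingular with probability at least
$\prod_{i\ge1}(1-2^{1-2i})>1/3$. The same estimate therefore holds after conditioning on
nonsingularity.

Summing over the $O(n^{\nu_0})$ choices of $C$ gives
$$
  \Pr\big(b_2(G)\ne\mu(G)\big)\le3\cdot2^{-\nu_0}+o(1).
$$
Since $\nu_0$ is arbitrary, the result follows.
\end{proof}

\section{Discussion and open problems}
\label{s:open}

Theorem~\ref{mainthm} shows that no graph needs more than one biclique beyond the complete
graph of the same order. Theorem~\ref{exactthm} reduces the odd cover number of a large
nonsingular graph, or of a typical graph, to a rank and the sign of a Gauss sum. Both can be
found by Gaussian elimination. We end with three questions that our arguments do not answer.

\begin{enumerate}[leftmargin=1.8em,label=(\arabic*)]

\item \textbf{Small nonsingular graphs.}
The number $n_0$ in Theorem~\ref{exactthm} comes from Ramsey's theorem and is very large. Only
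finitely many nonsingular graphs have $b_2(G)>\mu(G)$, and it would be good to list them.

\item \textbf{Graphs of small rank.}
By~\cite{B1}, the largest odd cover number of a graph of rank $r$ lies between $(\log_32)\,r$
and $r$. Theorem~\ref{mainthm} shows that $b_2(G)=(1/2+o(1))r$ when $n-r=o(r)$, but it does not
determine the constant when $n$ is unrestricted.

\item \textbf{Other moduli.}
For an odd prime $p$, one may ask for bicliques that cover each edge once and each non-edge
zero times modulo $p$; complete graphs are studied in~\cite{RSV}. Do $(1/2+o(1))n$ bicliques
suffice for every graph? The substitutions in Proposition~\ref{cover} no longer preserve
$0$--$1$ vectors in that setting.

\end{enumerate}

\end{document}
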